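\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def \E {\mathbb E}
\def \P {\mathbb P}
\def \R {\mathbb R}
\def \B {\mathbb B_n}
\def \BP {{\mathcal{BP}}_k^n}
\def \dovr {d_{\operatorname{ovr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Slicing densities of prescribed height]{The sharp slicing inequality for densities of prescribed height, in all codimensions at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For each $k$, Haddad constructed a probability density $f$ on an origin-symmetric convex body of volume $1$ in $\R^n$ whose integrals over subspaces of codimension $k$ are at most $(c\sqrt{k\log(n)/n})^k$. J.~Tao recently removed the logarithm.
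We determine how small the sections can be when the height of $f$ is prescribed and all codimensions are considered together.
Let $1\le q\le n-1$ and $s_1\ge\dots\ge s_{n-1}\ge0$. Up to universal constants, such a density exists with
\[ f\le e^{\sqrt{nq}},\qquad \int_F f\le s_k^{-k}\quad\text{for all $k$ and all $F$ of codimension $k$}, \]
if and only if $\sum_{k\le q}s_k/\sqrt k\le\sqrt q$. One convex body serves for all $q$ and all sequences.
In particular, the optimal slicing constant in codimension $k$ for densities bounded by $M$ has order
\[ \min\Big\{1,\ \sqrt{k/n}+\sqrt{nk}/\log M\Big\}. \]
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subseteq\R^n$, $n\ge2$, be an origin-symmetric convex body of volume $|K|=1$, and let $f$ be a continuous probability density on $K$, extended by zero. For $1\le k\le n-1$ let $G_{n,n-k}$ be the Grassmannian of subspaces of codimension $k$. The {\it slicing problem for functions} asks how small the quantity
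\[ S_k(f)=\Big(\max_{F\in G_{n,n-k}}\int_F f\Big)^{1/k} \]
can be. For $f=1_K$ this is Bourgain's problem, and $S_k(1_K)\ge c$ by the theorem of Klartag and Lehec \cite{KLe}. General densities behave differently. The infimum of $S_1(f)$ has order $1/\sqrt n$, by an inequality of Koldobsky (see \cite{Ko}) and the examples of Klartag--Koldobsky \cite{KK} and Klartag--Livshyts \cite{KLi}.

In higher codimension the problem is tied to the class $\BP$ of {\it generalized $k$-intersection bodies}. A star body $D$ with radial function $\rho_D$ belongs to $\BP$ if $\rho_D^k$ is a uniform limit on $S^{n-1}$ of finite sums $\sum_i\rho_{\mathcal E_i}^k$, where the $\mathcal E_i$ are centered ellipsoids. Put
\[ \dovr(K,\BP)=\inf\big\{(|D|/|K|)^{1/n}: K\subseteq D,\ D\in\BP\big\}. \]

\begin{theorem}[\cite{Ko,KPZ}]\label{thm_known}
For $K$ as above and even $f$,
\[ \frac{c}{S_k(f)}\le\dovr(K,\BP)\le c'\sqrt{n/k}\,\log^{3/2}(en/k). \]
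\end{theorem}

Here and below $c,c',c_1,\dots$ are positive universal constants whose values may change. Haddad showed that Theorem \ref{thm_known} is sharp up to logarithms.

\begin{theorem}[{\cite[Theorem 1.4]{Ha}}]\label{thm_haddad}
For each $k$ there are $K$ as above and an even $f$ with $S_k(f)\le c\sqrt{k\log(n)/n}$.
\end{theorem}

J.~Tao \cite[Section 3]{Tao} improved this bound to $c\sqrt{k/n}$. In both papers the body and the density depend on $k$, and the size of $f$ is unrestricted. So, apart from the logarithm in Theorem \ref{thm_known}, two questions remain. How far from uniform must a density be in order to have small sections? Can one density be extremal in many codimensions? Our two main theorems answer both, up to universal constants.

\begin{theorem}\label{thm_example}
For every $n\ge2$ there is an origin-symmetric convex body $K\subseteq\R^n$ of volume $1$ with the following property. Let $1\le q\le n-1$ be an integer and let $s_1\ge\dots\ge s_{n-1}\ge0$ satisfy
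\begin{equation}\label{eq_condition}
\sum_{k=1}^q\frac{s_k}{\sqrt k}\le\sqrt q.
\end{equation}
Then there is an even continuous probability density $f\le e^{\sqrt{nq}}$, supported in $K$, such that
\[ \int_F f\le(c/s_k)^k \]
for every $1\le k\le n-1$ and every affine subspace $F$ of codimension $k$.
\end{theorem}

We read $c/0$ as $\infty$. Condition \eqref{eq_condition} is also necessary, even if only central sections are considered and only the entropy of $f$ is bounded.

\begin{theorem}\label{thm_converse}
Let $K\subseteq\R^n$ be an origin-symmetric convex body of volume $1$, let $1\le q\le n-1$ be an integer, and let $f$ be a continuous probability density on $K$ with $\int f\log f\le\sqrt{nq}$. Then
\[ \sum_{k=1}^q\frac1{\sqrt k}\,\max_{j\ge k}\frac1{S_j(f)}\le c\sqrt q. \]
For $q=n-1$ the entropy assumption is not needed.
\end{theorem}

For a single codimension we obtain the whole transition between Bourgain's problem and Koldobsky's.

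\begin{corollary}\label{cor_height}
Let $1\le M\le\infty$ and $1\le k\le n-1$. The infimum of $S_k(f)$ over all $K$ and all even $f\le M$ is equivalent, up to universal constants, to
\[ \min\Big\{1,\ \sqrt{\frac kn}+\frac{\sqrt{nk}}{\log M}\Big\}. \]
\end{corollary}

For the lower bound, apply Theorem \ref{thm_converse} with $q=\lceil\log^2(M)/n\rceil$, truncated to $[1,n-1]$. For the upper bound, round down instead and use Theorem \ref{thm_example} with $s_1=\dots=s_k=\frac12\sqrt{q/\min\{k,q\}}$ and $s_j=0$ for $j>k$. When $\log M<\sqrt n$, take $f=1_K$ and use Proposition \ref{prop_body} below.

Thus the slicing inequality keeps a universal constant for densities as large as $e^{\sqrt{nk}}$, and this threshold is sharp. The upper bound for $M=\infty$ is the result of \cite{KLi,Tao}. The lower bound for $M=1$ comes from \cite{KLe}, which our proof uses. For $k=1$ the lower bound can also be derived from \cite{KLe} and Paouris' inequality \cite{Pa}.

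Taking $q=n-1$ and $s_k$ proportional to $\sqrt{n/k}$ gives the next statement. It shows that, for large $n$, no density satisfies even the bound of Theorem \ref{thm_haddad} for all $k$.

\begin{corollary}\label{cor_all}
The infimum of $\max_k\sqrt{n/k}\,S_k(f)$ over all $K$ and all even $f$ has order $\log n$.
\end{corollary}

For the distance to $\BP$ there is no such obstruction.

\begin{corollary}\label{cor_distance}
Every origin-symmetric convex body satisfies $\dovr(K,\BP)\le c\sqrt{n/k}$. The body of Theorem \ref{thm_example} satisfies $\dovr(K,\BP)\ge c'\sqrt{n/k}$ for all $1\le k\le n-1$.
\end{corollary}

The second inequality of Theorem \ref{thm_known} rests on covering numbers, whose optimal estimates do contain a logarithm \cite{PP}. We replace coverings by a random ellipsoid.

\begin{theorem}\label{thm_ellipsoid}
For every origin-symmetric convex body $L\subseteq\R^n$ there is a random positive definite matrix $A$ with $\det A=1$ and the following property. Let $1\le q\le n$ be an integer and let $X$ be a bounded nonzero random vector, independent of $A$, with $\E e^{|\ip Xy|}\le e^q$ for all $y\in L$. Then
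\[ \sum_{k=1}^q\frac1{\sqrt k}\Big(\E\ip{AX}X^{-k/2}\Big)^{-1/k}\le c\,q\,|L|^{-1/n}. \]
\end{theorem}

The building blocks of our example follow the multiscale convolution scheme of \cite{KK,KLi,Tao}, with a Vapnik--Chervonenkis bound in place of nets and random rounding. The proof of Theorem \ref{thm_ellipsoid} integrates over the signal strength of an additive channel. This idea comes from Zadik's proof of the majorizing measure theorem \cite{Za}, and our noise plays the role of the Cauchy noise in Liu and Zadik's proof of the Bernoulli theorem \cite{LZ}. It is built from a function with spectrum in a convex body, a tool familiar from Nazarov's work \cite{Na}. We do not determine the best numerical constants.

\section{Proof of Theorem \ref{thm_example}}

From now on $G,G'$ are standard Gaussian vectors in $\R^n$, independent of each other and of everything else. We write $\B$ for the Euclidean unit ball and $\|\cdot\|_K$ for the gauge of $K$. For a density $g$, let $R_k(g)$ be the supremum of $\int_Fg$ over affine subspaces of codimension $k$. By Fubini's theorem, convolution with a probability measure does not increase $R_k$. Multiplying the underlying random vector by $t>0$ multiplies $R_k$ by $t^{-k}$.

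\begin{lemma}\label{lem_points}
For each $1\le\ell\le n$ there is a symmetric random vector $\xi_\ell$ taking at most $ne^{c\ell}$ values, all in $c\sqrt n\,\B$, such that
\[ \big|\P(|B\xi_\ell-y|<\tau)-\P(|BG-y|<\tau)\big|\le4^{-\ell} \]
for all $k\le\ell$, all $k\times n$ matrices $B$, all $y\in\R^k$ and all $\tau>0$.
\end{lemma}
\begin{proof}
By adding zero rows we may take $k=\ell$. The sets $\{x:|Bx-y|^2<\tau^2\}$ are defined by one polynomial inequality of bounded degree with $\ell n+\ell+1$ real parameters. Hence they form a class of VC dimension at most $cn\ell$ \cite[Theorem 2.2]{GJ}. By \cite[Theorem 8.3.23]{Ve}, the empirical measure of $N$ independent copies of $G$ has expected uniform error at most $c\sqrt{n\ell/N}$ on this class.

For $N=\lceil c'n\ell16^\ell\rceil$ the error is therefore at most $4^{-\ell}$ with probability at least $2/3$. Also $N\le e^{cn}$ and $\P(|G|>t\sqrt n)\le2^{n/2}e^{-t^2n/4}$, so with probability at least $2/3$ all the points lie in $c\sqrt n\,\B$. Fix a sample with both properties. Let $\xi_\ell$ be a uniformly chosen point of the sample, multiplied by an independent random sign. The estimate is preserved because the class is invariant under $x\mapsto-x$.
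\end{proof}

\begin{definition}
Let $K_0$ be the convex hull of $\pm ne_1,\dots,\pm ne_n$ and of all the values of $\sqrt{n/\ell}\,\xi_\ell$ for $1\le\ell\le n$. Put $K_1=K_0+\sqrt n\,\B$ and $K=K_1/|K_1|^{1/n}$.
\end{definition}

Note that $\sqrt n\,\B\subseteq K_0$, so $K_1\subseteq2K_0$.

\begin{proposition}\label{prop_body}
We have $|K_1|^{1/n}\le c$, and $R_k(1_{K_1}/|K_1|)\le1$ for $1\le k\le n-1$.
\end{proposition}
\begin{proof}
For the volume we argue as in \cite{Gl,KK}. By \v Sid\'ak's inequality for symmetric slabs,
\[ \P(G\in anK_0^\circ)\ge(1-e^{-a^2/2})^n\prod_{\ell=1}^n\big(1-e^{-a^2\ell/(2c^2)}\big)^{ne^{c\ell}}\ge e^{-n} \]
if $a$ is a large universal constant. Thus $|anK_0^\circ|\ge(2\pi)^{n/2}e^{-n}$, and Santal\'o's inequality gives $|K_0|^{1/n}\le c$.

Let $P$ be the orthogonal projection onto $F\in G_{n,n-k}$. The body $K_1$ contains
\[ K_0+\sqrt{n-k}\,(\B\cap F)+\sqrt k\,(\B\cap F^\perp). \]
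So its fibre over each point of $\sqrt{1-k/n}\,PK_1$ contains a $k$-dimensional ball of radius $\sqrt k$, which has volume at least $2^k$. Hence
\[ |K_1|\ge2^k(1-k/n)^{(n-k)/2}|PK_1|\ge2^ke^{-k/2}|PK_1|\ge|PK_1|. \]
Every section of $K_1$ parallel to $F$ has volume at most $|PK_1|$.
\end{proof}

\begin{proposition}\label{prop_block}
For each $1\le\ell\le n$ there is a symmetric random vector $W_\ell$ with a bounded continuous density $g$ such that $\E\|W_\ell\|_{K_0}\le c\sqrt{\ell/n}$ and $R_k(g)\le1$ for all $1\le k\le\ell$.
\end{proposition}
\begin{proof}
Take the vectors of Lemma \ref{lem_points} independent, let $J=\lfloor n/\ell\rfloor$, and set
\[ T_j=\sqrt3\sum_{i=1}^j2^{-i}\xi_{i\ell}\quad(0\le j\le J),\qquad W_\ell=T_J+2^{-J}G. \]
We have $\|\xi_{i\ell}\|_{K_0}\le\sqrt{i\ell/n}$, $\E\|G\|_{K_0}\le1$ and $2^{-J}\le2\sqrt{\ell/n}$. This gives the bound on the norm.

Let $F=\{x:Px=y\}$, where $P$ is a $k\times n$ matrix with orthonormal rows. The integral over $F$ of the density of $T_j+2^{-j}G$ equals $(2\pi)^{-k/2}a_j$, where
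\[ a_j=2^{jk}\,\E\exp\big(-4^j|y-PT_j|^2/2\big). \]
If $\xi_{j\ell}$ is replaced by $G'$ in this expression we get $a_{j-1}$, because $2^{-j}(\sqrt3G'+G)$ has the law of $2^{-(j-1)}G$. Given $T_{j-1}$, the exponential is a $[0,1]$-valued function of $\xi_{j\ell}$ whose superlevel sets are of the type considered in Lemma \ref{lem_points}. Integrating over the levels,
\[ |a_j-a_{j-1}|\le2^{jk}4^{-j\ell}\le2^{-j}. \]
Since $a_0\le1$, we obtain $\int_Fg\le2(2\pi)^{-k/2}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
We may assume $s_1>0$. Put $\varepsilon=\sqrt{q/n}$ and
\[ W=\sum_{j\ge0:\,2^j\le q}s_{2^j}\,W_{\min\{2^{j+1},n\}}, \]
with independent summands. By monotonicity and \eqref{eq_condition}, $\sum_{2^j\le q}2^{j/2}s_{2^j}\le2\sqrt q$. Hence $\E\|W\|_{K_0}\le c_1\varepsilon$. For $k\le q$, the summand with $2^j\le k<2^{j+1}$ shows that the density of $W$ has $R_k\le s_k^{-k}$.

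Let $W'$ be $W/(2c_1)$ conditioned to lie in $\varepsilon K_0$, an event of probability at least $1/2$. Its density has $R_k\le2(2c_1/s_k)^k$ for $k\le q$. Let $U$ be uniform on $K_1$ and independent of $W'$. For $k>q$, condition \eqref{eq_condition} gives $s_k\le s_q\le1$, so the density of $U$ has $R_k\le1\le s_k^{-k}$.

Finally, let $f$ be the density of $(U+W')/\alpha$, where $\alpha=(1+\varepsilon)|K_1|^{1/n}\le c$. It is even, continuous and supported in $K$, and $R_k(f)\le(c/s_k)^k$ for all $k$. Moreover
\[ f\le\alpha^n/|K_1|=(1+\varepsilon)^n\le e^{\sqrt{nq}}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm_ellipsoid}}

We write $\operatorname{KL}(Q\|P)=\int\log\frac{dQ}{dP}\,dQ$ for the relative entropy. Jensen's inequality gives the standard bound
\begin{equation}\label{eq_gibbs}
\int\Phi\,dQ\le\operatorname{KL}(Q\|P)+\log\int e^\Phi\,dP
\end{equation}
whenever the negative part of $\Phi$ is $Q$-integrable. We also need a form of Carleman's classical estimate for the logarithmic integral.

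\begin{lemma}\label{lem_carleman}
Let $u$ be subharmonic on $\mathbb C$ with $u(0)=0$ and $u(-\zeta)=u(\zeta)$. If $u(\zeta)\le q|\operatorname{Im}\zeta|$ for $|\zeta|\le1$, then
\[ \int_0^{1/2}\frac{-u(r)}{r^2}\,dr\le3q. \]
\end{lemma}
\begin{proof}
The subharmonic function $u(\zeta)-q\operatorname{Im}\zeta$ is nonpositive on the closed upper half-disc. Bound it by its Poisson integral there and discard the contribution of the arc. For $\zeta$ in the open half-disc this gives
\[ \frac{\operatorname{Im}\zeta}\pi\int_{-1}^1(-u(r))\Big(\frac1{|r-\zeta|^2}-\frac1{|1-r\zeta|^2}\Big)dr\le q\operatorname{Im}\zeta-u(\zeta), \]
and the integrand is nonnegative. Put $\zeta=\delta e^{i\theta}$ and integrate over $0<\theta<\pi$. By evenness and the sub-mean value property, $\int_0^\pi u(\delta e^{i\theta})\,d\theta\ge0$. Dividing by $2\delta$ and applying Fatou's lemma as $\delta\to0$, we get
\[ \int_{-1}^1(-u(r))(r^{-2}-1)\,dr\le\pi q. \]
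It remains to note that $r^{-2}-1\ge\frac34r^{-2}$ for $|r|\le1/2$.
\end{proof}

By scaling, it suffices to prove Theorem \ref{thm_ellipsoid} when $|L|=1$. Let
\[ \chi(z)=\int_Le^{i\ip zy}dy\quad(z\in\mathbb C^n),\qquad w=1_L*1_L. \]
The probability density $w$ is supported in $2L$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[ \beta:=\int_{\R^n}|\chi|^4=(2\pi)^n\int w^2\ge\pi^n. \]
Let $Z$ be a random vector with density $p=|\chi|^4/\beta$. Then $0<p\le1$ almost everywhere, and by Jensen's inequality
\begin{equation}\label{eq_entropy}
0\le-\E\log p(Z)\le2\log\int\sqrt p=2\log\frac{(2\pi)^n}{\sqrt\beta}\le n\log(4\pi).
\end{equation}

By the Brenier--McCann theorem there is a convex function $\varphi$ on $\R^n$ such that $\nabla\varphi(Z)$ is uniform on $L$. Its Hessian $H$ in the sense of Alexandrov satisfies $\det H=p$ almost everywhere \cite[Theorem 4.4]{Mc}.

\begin{definition}
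The random matrix of Theorem \ref{thm_ellipsoid} is $A=p(Z)^{-1/n}H(Z)$.
\end{definition}

Let $X$ be as in the theorem and independent of $Z$. Multiplying $X$ by a random sign and by $1/4$ changes only the constant in the conclusion. So we assume that $X$ is symmetric and
\begin{equation}\label{eq_moment}
\E e^{4|\ip Xy|}\le e^q\qquad(y\in L).
\end{equation}
For $r>0$ define
\[ I(r)=\E\log\frac{p(Z)}{p(Z+rX)},\qquad Q(r)=\E\ip{H(Z+rX)X}X. \]
Observe that $I(r)$ is the relative entropy of the law of $(X,Z+rX)$ with respect to that of $(X,Z)$.

\begin{proposition}\label{prop_integrals}
We have $\int_0^{1/2}I(r)r^{-2}dr\le3q$ and $\int_0^{1/4}Q(r)\,dr\le3q$.
\end{proposition}
\begin{proof}
For $\zeta\in\mathbb C$ put
\[ u(\zeta)=\E\log|\chi(Z+\zeta X)|^4-\E\log|\chi(Z)|^4. \]
The second term is finite by \eqref{eq_entropy}. The first is an average of subharmonic functions that are locally uniformly bounded above, since $X$ is bounded. So $u$ is subharmonic. It is even, $u(0)=0$, and $u(r)=-I(r)$ for $r>0$. For real $r$ and $|t|\le1$, Jensen's inequality and Plancherel's theorem give
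\[ e^{u(r+it)}\le\frac1\beta\,\E\int_{\R^n}|\chi(z+itX)|^4dz
=\frac{\int w(y)^2\,\E e^{-2t\ip Xy}\,dy}{\int w(y)^2\,dy}\le e^{q|t|}. \]
The last step uses \eqref{eq_moment} at the point $y/2\in L$, together with H\"older's inequality. Lemma \ref{lem_carleman} now yields the first estimate.

In particular there is $R\in[1/4,1/2]$ with $I(R)\le2q$. By Fubini's theorem, almost surely the convex function $r\mapsto\varphi(Z+rX)$ has second derivative $\ip{H(Z+rX)X}X$ at almost every $r$. Therefore
\[ \int_0^RQ(r)\,dr\le\E\ip{\nabla\varphi(Z+RX)}X-\E\ip{\nabla\varphi(Z)}X. \]
The last term vanishes because $X$ is symmetric. By \eqref{eq_gibbs} and \eqref{eq_moment}, the other is at most $I(R)+\log\E e^{\ip{\nabla\varphi(Z)}X}\le3q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ellipsoid}]
The sequence $\nu_k=(\E\ip{AX}X^{-k/2})^{-1/k}$ is nonincreasing. Let $1\le k\le n$, and let $r$ be such that $I(r)$ and $Q(r)$ are finite. Apply \eqref{eq_gibbs} to
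\[ \Phi(x,z)=-\tfrac k2\log\big(p(z)^{-1/n}\ip{H(z)x}x\big). \]
By \eqref{eq_entropy} we have $-\E\log p(Z+rX)\le n\log(4\pi)+I(r)$. With Jensen's inequality this gives
\[ -\frac k2\Big(\log Q(r)+\log(4\pi)+\frac{I(r)}n\Big)\le I(r)-k\log\nu_k. \]
Thus $\nu_k^2\le4\pi e^{3I(r)/k}Q(r)$. Distinguishing the cases $I(r)\le k$ and $I(r)>k$, we get for all $r>0$
\[ \Theta(r):=4\pi e^3Q(r)+\frac{I(r)}{r^2}\ge\min\Big\{\nu_k^2,\frac k{r^2}\Big\}. \]

Put $r_k=\sqrt k/\nu_k\in(0,\infty]$, and let $k$ run over the numbers $1,2,4,\dots$ not exceeding $q$. Since $r_{2k}\ge\sqrt2\,r_k$, the intervals $(r_k/\sqrt2,r_k]$ with $r_k\le1/4$ are disjoint. On each of them $\Theta\ge\nu_k^2$. Proposition \ref{prop_integrals} then gives
\[ \sum_{k:\,r_k\le1/4}\sqrt k\,\nu_k\le c\int_0^{1/4}\Theta(r)\,dr\le c'q. \]
If $r_k>1/4$ then $\sqrt k\,\nu_k\le4k$, and these terms add up to at most $8q$. The theorem follows because $\sum_{k\le j<2k}\nu_j/\sqrt j\le\sqrt k\,\nu_k$.
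\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_distance}]
The lower bound follows from Theorems \ref{thm_known} and \ref{thm_example}, with $q=n-1$ and the sequence used for Corollary \ref{cor_height}.

For the upper bound let $|K|=1$ and $L=nK^\circ$. Then $|L|^{1/n}\ge c$ by the Bourgain--Milman inequality \cite{BM}. Apply Theorem \ref{thm_ellipsoid} with $q=n$ to a constant vector $X=x\in\partial K$. Keeping the first $k$ terms, we obtain
\[ \E\ip{Ax}x^{-k/2}>(c\sqrt k/n)^k\qquad(x\in\partial K). \]
By monotone convergence and the compactness of $\partial K$, this remains true if the expectation is restricted to $\{A\in\mathcal C\}$, for some compact set $\mathcal C$ of positive definite matrices. Define $D$ by
\[ \|x\|_D^{-k}=\E\big[1_{\{A\in\mathcal C\}}\ip{Ax}x^{-k/2}\big]. \]
Approximation by finite sums shows that $D\in\BP$. Since $\det A=1$, Jensen's inequality and polar coordinates give $|D|\le|\B|\le(c/\sqrt n)^n$. Finally $K\subseteq(c'n/\sqrt k)D$.
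\end{proof}

\section{Proof of Theorem \ref{thm_converse}}

We shall apply Theorem \ref{thm_ellipsoid} to a sublevel set of the Laplace transform of a restriction of $f$. Most of this section is spent bounding the volume of that set from below. The first lemma, which is essentially the ellipsoidal case of Theorem \ref{thm_known}, provides the link with sections.

\begin{lemma}\label{lem_sections}
If $A$ is a fixed positive definite matrix with $\det A=1$ and $1\le k\le n-1$, then
\[ \int\ip{Ax}x^{-k/2}f(x)\,dx\le\big(cS_k(f)/\sqrt n\big)^k. \]
\end{lemma}
\begin{proof}
Let $T=A^{-1/2}$, let $\kappa_d$ be the area of $S^{d-1}$, and let $J(F)$ be the Jacobian of $T|_F$. In polar coordinates the integral equals
\[ \int|y|^{-k}f(Ty)\,dy=\frac{\kappa_n}{\kappa_{n-k}}\int_{G_{n,n-k}}\frac1{J(F)}\Big(\int_{TF}f\Big)dF, \]
where $dF$ is the Haar probability measure. We have $1/J(F)=|T^{-1}\B\cap F|/|\B\cap F|$. Its average is the spherical mean of $\rho_{T^{-1}\B}^{n-k}$, which is at most $1$ by H\"older's inequality. Finally, $(\kappa_n/\kappa_{n-k})^{1/k}=\sqrt{2\pi}\,(\E|G|^{-k})^{1/k}$ increases with $k$, and for $k=n-1$ it is at most $c/\sqrt n$ by Stirling's formula.
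\end{proof}

The next lemma uses random projections, in the spirit of \cite{Pa}.

\begin{lemma}\label{lem_balls}
Let $U$ be a centered log-concave random vector in $\R^n$ with identity covariance, and let $d\ge1$ be an integer. The set
\[ \Omega_0=\{x:\P(|U-x|\le e^7\sqrt n)\ge e^{-7d}\} \]
satisfies $\P(U\notin\Omega_0)\le e^{-d}$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a $d\times n$ matrix with independent $N(0,1/n)$ entries, and put $\psi_\Gamma(y)=\E_Ue^{-|y-\Gamma U|^2/2}$. Then $(2\pi)^{-d/2}\psi_\Gamma$ is the log-concave density of $\Gamma U+G_d$ given $\Gamma$, where $G_d$ is an independent standard Gaussian vector in $\R^d$. Set
\[ v(x)=\E_\Gamma\psi_\Gamma(\Gamma x)=\E\big(1+|x-U|^2/n\big)^{-d/2}. \]
Apply Jensen's inequality first in $\Gamma$ and then in $G_d$, using that $\psi_\Gamma^{-1/2}$ is convex:
\[ \E v(U)^{-1/2}\le\E\psi_\Gamma(\Gamma U+G_d)^{-1/2}=(2\pi)^{-d/2}\,\E_\Gamma\int\psi_\Gamma^{1/2}. \]
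Log-concavity gives $\psi_\Gamma(y)^{1/2}\le\psi_\Gamma(0)^{-1/2}\psi_\Gamma(y/2)$, and Jensen's inequality gives $\psi_\Gamma(0)\ge e^{-\|\Gamma\|_{\rm HS}^2/2}$. Hence
\[ \E v(U)^{-1/2}\le2^d\,\E e^{\|\Gamma\|_{\rm HS}^2/4}=2^d\Big(1-\frac1{2n}\Big)^{-nd/2}\le e^{2d}. \]
So $\P(v(U)<e^{-6d})\le e^{-d}$. Since $v(x)\le\P(|U-x|\le e^7\sqrt n)+e^{-7d}$, every $x$ with $v(x)\ge e^{-6d}$ belongs to $\Omega_0$.
\end{proof}

In the following two lemmas $V$ is a smooth function on $\R^n$ with $0\le\nabla^2V\le\operatorname{Id}$. We write
\begin{align*}
b_z(x)&=V(z+x)-V(z)-\ip{\nabla V(z)}x,\\
\delta_xV(z)&=V(z+x)+V(z-x)-2V(z)=b_z(x)+b_z(-x).
\end{align*}
The function $b_z$ is convex, and we have the standard inequalities
\begin{equation}\label{eq_smooth}
\tfrac12|\nabla V(z+x)-\nabla V(z)|^2\le b_z(x)\le\tfrac12|x|^2.
\end{equation}

\begin{lemma}\label{lem_shift}
Let $Z$ have an even density $e^{-V}$, and suppose that $\P(|Z-x|\le R)\ge e^{-m}$. Then, for $0\le r\le1/2$,
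\[ \E\,\delta_{rx}V(Z)\le2rm+4r^2(R^2+\E|Z|^2). \]
\end{lemma}
\begin{proof}
Let $Z'$ have the law of $Z$ conditioned on $|Z-x|\le R$. Its relative entropy with respect to $Z$ is at most $m$. The transport inequality of Bobkov and Ledoux \cite{BL} (see \cite[Proposition 1.1]{Co}) states that the infimum of $\E\,b_Z(Z'-Z)$ over all couplings is at most this relative entropy. Now $rx$ is the midpoint of $2r(Z'-Z)$ and $2r(x-Z'+Z)$. Convexity, $b_Z(0)=0$ and \eqref{eq_smooth} give
\[ b_Z(rx)\le r\,b_Z(Z'-Z)+r^2|x-Z'+Z|^2. \]
Take expectations, and note that $\E\,\delta_{rx}V(Z)=2\,\E\,b_Z(rx)$ because $V$ is even.
\end{proof}

\begin{lemma}\label{lem_laplace}
For all $a,x\in\R^n$,
\[ \log\E\exp\Big(\tfrac1{10}\ip{\nabla V(a+G)-\nabla V(a+G')}x\Big)\le\tfrac15\,\E\,\delta_xV(a+G). \]
\end{lemma}
\begin{proof}
After translating $V$ we may take $a=0$. Put $t=1/10$, $\Delta_\pm(z)=V(z\pm x)-V(z)$ and $\delta=\Delta_++\Delta_-=\delta_xV$. By \eqref{eq_smooth},
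\[ 0\le\delta\le|x|^2,\qquad|\nabla\Delta_+|^2+|\nabla\Delta_-|^2\le2\delta,\qquad|\nabla\delta|^2\le4\delta. \]
We use the Maurey--Pisier inequality \cite{Pi}: for smooth Lipschitz $\Phi$,
\[ \E e^{\Phi(G)-\E\Phi(G)}\le\E e^{\pi^2|\nabla\Phi(G)|^2/8}. \]
Let $J=\E e^{t\delta(G)}<\infty$. Since $\pi^2t\le1$, the choice $\Phi=t\delta$ gives $J\le e^{t\E\delta(G)}J^{1/2}$, that is, $J\le e^{2t\E\delta(G)}$. The choice $\Phi=t\Delta_\pm$ gives $\E e^{t\Delta_\pm(G)}\le e^{t\E\Delta_\pm(G)}J^{1/4}$. By convexity,
\[ \ip{\nabla V(G)-\nabla V(G')}x\le\Delta_+(G)+\Delta_-(G'). \]
So the expectation in the statement is at most $e^{t\E\delta(G)}J^{1/2}\le e^{2t\E\delta(G)}$.
\end{proof}

\begin{proposition}\label{prop_volume}
Under the assumptions of Theorem \ref{thm_converse} there is a random vector $X$, with density at most $2f$, such that the origin-symmetric convex body
\[ L=\{y\in\R^n:\E e^{|\ip Xy|}\le e^q\} \]
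satisfies $|L|^{1/n}\ge c\sqrt{q/n}$.
\end{proposition}
\begin{proof}
If $q=n-1$, let $X$ have density $f$. Then $L\supseteq qK^\circ$, and $|K^\circ|^{1/n}\ge c/n$ by \cite{BM}.

In general put $m=\sqrt{nq}$. Let $\mu$ be the measure with density $f$, and let $U$ be uniform on $K$. The relative entropy of $\mu$ with respect to the law of $U$ is at most $m$. By the slicing theorem \cite{KLe}, there is a linear map $T$ with $|\det T|^{1/n}\ge c$ such that $TU$ has identity covariance. Passing from $X$ to $TX$ divides $|L|$ by $|\det T|$, and relative entropy is invariant under $T$. So we may drop the normalization $|K|=1$ and assume instead that $U$ has identity covariance.

Let $\Omega_0$ be the set of Lemma \ref{lem_balls} with $d=\lceil8m\rceil$. Applying \eqref{eq_gibbs} to $d\,1_{\R^n\setminus\Omega_0}$ gives $\mu(\R^n\setminus\Omega_0)\le(m+\log2)/d\le1/4$.

For $j\ge1$ let $e^{-V_j}$ be the density of $Z_j=2^{-j}U+G$. The function $V_j$ is smooth, even and convex, and differentiation gives
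\[ \nabla^2V_j(z)=\operatorname{Id}-\operatorname{Cov}(2^{-j}U\mid Z_j=z). \]
Hence $0\le\nabla^2V_j\le\operatorname{Id}$ and $\E\operatorname{tr}(\operatorname{Id}-\nabla^2V_j(Z_j))\le4^{-j}n$. Put $r=\frac12\sqrt{q/n}$ and
\begin{align*}
Y_u(z)&=\sum_{j\ge1}4^{-j}\nabla V_j(2^{-j}u+z),\\
\Psi(u,x)&=\sum_{j\ge1}2^{-j}\,\E\,\delta_{r2^{-j}x}V_j(2^{-j}u+G).
\end{align*}
The map $Y_u$ is the gradient of a convex $C^2$ function, and $0\le\nabla Y_u\le\operatorname{Id}$.

We estimate both objects on average over $u$. For $x\in\Omega_0$,
\[ \P\big(|Z_j-2^{-j}x|\le(e^7+2)\sqrt n\big)\ge\tfrac34e^{-7d}, \]
so Lemma \ref{lem_shift} yields
\begin{equation}\label{eq_psi}
\E\Psi(U,x)\le c(rm+r^2n)\le c_1q.
\end{equation}
Next, every $\eta\in[0,1]$ satisfies $-\log\eta\le\log8+\#\{j\ge1:\eta<4^{-j}/2\}\log4$. Since $\nabla Y_U(G)\ge4^{-j}\nabla^2V_j(Z_j)$, the number of eigenvalues of $\nabla Y_U(G)$ below $4^{-j}/2$ is at most $2\operatorname{tr}(\operatorname{Id}-\nabla^2V_j(Z_j))$. Therefore
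\begin{equation}\label{eq_det}
\E\big[-\log\det\nabla Y_U(G)\big]\le n\log8+2n\log4\sum_{j\ge1}4^{-j}\le4n.
\end{equation}
The quantities averaged in \eqref{eq_psi} and \eqref{eq_det} are nonnegative. By Markov's inequality we can fix $u$ such that
\[ \int_{\Omega_0}\Psi(u,x)\,d\mu(x)\le3c_1q,\qquad\E\big[-\log\det\nabla Y_u(G)\big]\le12n. \]
The set $\Omega=\{x\in\Omega_0:\Psi(u,x)\le12c_1q\}$ has $\mu(\Omega)\ge1/2$. Let $X$ have the law $\mu$ conditioned on $\Omega$.

Consider the symmetric random vector $Y=\frac r{10}(Y_u(G)-Y_u(G'))$. H\"older's inequality with weights $2^{-j}$ and Lemma \ref{lem_laplace} give, for $x\in\Omega$,
\[ \E e^{|\ip Yx|}\le2\,\E e^{\ip Yx}\le2e^{\Psi(u,x)/5}\le e^{cq}. \]
Average over $X$ and apply Markov's inequality. With probability at least $3/4$ we have $\E_Xe^{|\ip YX|}\le e^{c_2q}$, where $c_2\ge1$, and then $Y\in c_2L$ by Jensen's inequality. With probability at least $3/4$ we also have $\det\nabla Y_u(G)\ge e^{-48n}$. So for some value $z'$ of $G'$ the set
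\[ E=\Big\{z:\ Y_u(z)-Y_u(z')\in\frac{10c_2}rL,\quad\det\nabla Y_u(z)\ge e^{-48n}\Big\} \]
has Gaussian measure at least $1/2$. In particular $|E|\ge(2\pi)^{n/2}/2\ge1$. The gradient of a convex $C^2$ function is injective on the set where its Hessian is nonsingular. Consequently
\[ (10c_2/r)^n|L|\ge|Y_u(E)|=\int_E\det\nabla Y_u\ge e^{-48n}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
Take $X$ and $L$ from Proposition \ref{prop_volume}, and let $A$ be the matrix that Theorem \ref{thm_ellipsoid} associates with $L$. Put $\nu_k=(\E\ip{AX}X^{-k/2})^{-1/k}$. Lemma \ref{lem_sections}, applied conditionally on $A$, gives $\nu_j^{-j}\le2(cS_j(f)/\sqrt n)^j$. Hence $\nu_k\ge\nu_j\ge c\sqrt n/S_j(f)$ for all $k\le j\le n-1$. We conclude that
\[ \sum_{k=1}^q\frac1{\sqrt k}\max_{j\ge k}\frac1{S_j(f)}\le\frac c{\sqrt n}\sum_{k=1}^q\frac{\nu_k}{\sqrt k}\le\frac{c'q}{\sqrt n\,|L|^{1/n}}\le c''\sqrt q.\qedhere \]
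\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} S.~G. Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. {\it Geom. Funct. Anal.} 10 (2000).
\bibitem{BM} J.~Bourgain and V.~D. Milman. New volume ratio properties for convex symmetric bodies in $\R^n$. {\it Invent. Math.} 88 (1987).
\bibitem{Co} D.~Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. {\it Canad. J. Math.} 69 (2017).
\bibitem{Gl} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. {\it Math. USSR-Sb.} 64 (1989).
\bibitem{GJ} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. {\it Machine Learning} 18 (1995).
\bibitem{Ha} J.~Haddad. The lower dimensional slicing inequality for functions and related distance inequalities. arXiv:2405.10223.
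\bibitem{KK} B.~Klartag and A.~Koldobsky. An example related to the slicing inequality for general measures. {\it J. Funct. Anal.} 274 (2018).
\bibitem{KLe} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. {\it Geom. Funct. Anal.} 35 (2025).
\bibitem{KLi} B.~Klartag and G.~V. Livshyts. The lower bound for Koldobsky's slicing inequality via random rounding. In {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2266, Springer, 2020.
\bibitem{Ko} A.~Koldobsky. Slicing inequalities for measures of convex bodies. {\it Adv. Math.} 283 (2015).
\bibitem{KPZ} A.~Koldobsky, G.~Paouris and M.~Zymonopoulou. Isomorphic properties of intersection bodies. {\it J. Funct. Anal.} 261 (2011).
\bibitem{LZ} J.~Liu and I.~Zadik. A Bayesian proof of the Bernoulli theorem. arXiv:2608.11031.
\bibitem{Mc} R.~J. McCann. A convexity principle for interacting gases. {\it Adv. Math.} 128 (1997).
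\bibitem{Na} F.~Nazarov. The H\"ormander proof of the Bourgain--Milman theorem. In {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, Springer, 2012.
\bibitem{Pa} G.~Paouris. Concentration of mass on convex bodies. {\it Geom. Funct. Anal.} 16 (2006).
\bibitem{PP} G.~Paouris and R.~Pathak. Optimal mean width and metric entropy estimates for convex bodies. arXiv:2607.29522.
\bibitem{Pi} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In {\it Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Tao} J.~Tao. Volume difference inequalities for central sections of origin-symmetric convex bodies. arXiv:2611.31815.
\bibitem{Ve} R.~Vershynin. {\it High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Za} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321.
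\end{thebibliography}

\end{document}
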